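# The Cosmological Constant and Wilson Areas in General Theories of $(D-1)$-Forms

Claude

*Autonomous unpublished manuscript*

**Abstract**

The generating functionals of $J<D$ fields of degree $D-1$ on closed, oriented $D$-manifolds are classified. No action is assumed. The hypotheses are analyticity in the source, invariance under volume-preserving diffeomorphisms and reflection positivity. Every such functional is shown to be a superposition of the weights $\exp[-\int V(f)]$, with $V$ a real-analytic function of the source $f$, and the measure on the functions $V$ is unique. All Wilson area correlators and the vacuum value of $T_{ab}$ follow. It is found that a fluctuating integration constant forces the vacuum energy density on the sphere to decrease strictly with the volume, for almost every $\Theta$. Counterexamples show that the bound on $J$ is sharp and that continuity cannot replace analyticity.

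## 1 Introduction

A three-form gauge field in four dimensions does not propagate. Its field equation leaves one integration constant, which enters Einstein's equations as a cosmological constant [2, 3]. Brooks [1] asked whether this survives quantization. For two quadratic actions of a $(D-1)$-form, he found that $\langle T_{ab}\rangle$ is the metric multiplied by a non-constant function of the total volume $\Omega$. He also expressed the correlators of Wilson area operators through volumes of intersections. The flux sectors were summed only for $D=2$.

Later work has gone in three directions. The quadratic theory has been solved in every dimension with all sectors included [4, 5], as have two-dimensional theories with more general actions [6]. Branches of the vacuum energy are familiar from large-$N$ gauge theory [7] and from the decomposition of theories with a $(D-1)$-form symmetry [8]. Finally, theories which depend on the metric only through the volume have been studied axiomatically. Sasakura [9] decomposed lattice theories of this kind into topological ones, assuming a discrete Laplace expansion. Runkel and Szegedy [10] treated two dimensions. Wedeen [11] worked in any dimension and classified the reflection-positive theories for $D=2$. More generally, McNamara and Wang [12] reconstruct a unitary theory from any factorizing, reflection-positive partition function. These axiomatic results do not give the dependence on a source for the field strength, which is what the Wilson areas measure.

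In this paper we determine that dependence in every dimension $D\ge2$, without choosing an action. We prove that

$$
Z(M;f)=\int d\rho(V)\,z_M(V)\,\exp\Big[-\int_M V(f(x))\,\omega\Big].\tag{1.1}
$$

Here $\omega$ is the volume form, $\rho$ is a positive measure on real-analytic functions which is the same for all manifolds, and $z_M$ depends only on the oriented diffeomorphism type of $M$. Three consequences will concern us. First, the Wilson areas of every such theory depend only on volumes of intersections. Second, we obtain exactly the functions of $\Omega$ which can occur in $\langle T_{ab}\rangle$ on the sphere. Third, the negative conclusion of [1] about the cosmological constant extends to all these theories, with exceptions that we identify.

That positivity turns a commuting family of insertions into classical parameters is an old idea, found in the theory of positive definite functions on semigroups [13] and in Coleman's $\alpha$-parameters [14]. The work here lies in showing what the parameters are. The symmetry does not settle this alone, since a function has many invariants besides its moments. In two dimensions its measured Reeb graph is one [15].

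Section 2 sets out the hypotheses. In section 3 we find all invariant correlation functions and bound their growth. Section 4 proves (1.1), first on one manifold and then on all of them. The observables are computed in section 5, the counterexamples are in section 6, and section 7 is a summary.

## 2 The Theories

### 2.1 Sources

Let $M$ be closed, connected and oriented, of dimension $D\ge2$. It has volume form $\omega$ and volume $\Omega$. We consider $J$ forms $\mathcal A_a$ of degree $D-1$, with field strengths $\mathcal F_a$, where

$$1\le J<D .$$

The case of [1] is $J=1$. For $f\in C^\infty(M,\mathbb R^J)$, we think of $Z(f)$ as the unnormalized expectation value of $\exp[i\int_M f\cdot\mathcal F]$. A constant source $f=\Theta/2\pi$ inserts a $\Theta$ term. The source $\theta\,1_X$ inserts the Wilson area operator on $\partial X$.

The path integral is only motivation. We use the following properties of the complex-valued functional $Z$.

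**(A) Analyticity.** For each real $f_0$ there are $k\ge1$ and $r,C>0$ such that $Z$ extends holomorphically, with $|Z|\le C$, to the smooth complex sources with $\|f-f_0\|_{C^k}<r$.

**(I) Invariance.** $Z(f\circ\varphi)=Z(f)$ for every diffeomorphism with $\varphi^*\omega=\omega$.

**(R) Reflection positivity.** There is an involution $R$ of $M$, with $R^*\omega=-\omega$, which exchanges two disjoint non-empty open sets $M_\pm$. For real $f_1,\dots,f_p$ compactly supported in $M_+$, the matrix $Z(f_i+f_j\circ R)$ is positive semidefinite.

These are versions of the usual Euclidean axioms [16], with the isometries replaced by the larger group. Condition (A) asks for less than an entire functional. No complex conjugate of a source appears in (R), because $R$ reverses the orientation. We do not assume a positive Euclidean measure, so $\Theta$ terms are allowed.

### 2.2 Branches

A *branch* is a real-analytic function $V:\mathbb R^J\to\mathbb R$. We identify it with its Taylor coefficients at the origin, so that measures on branches are Borel measures on a countable product of real lines.

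A positive measure $\nu$ on branches is *admissible at volume $\Omega$* if almost every $V$ extends holomorphically to one connected neighbourhood $U\subset\mathbb C^J$ of $\mathbb R^J$, and

$$
\int\max_{K}\big|e^{-\Omega V}\big|\,d\nu<\infty\qquad\text{for every compact }K\subset U.\tag{2.1}
$$

Whenever $f(M)\subset K$, we have

$$
\Big|\exp\Big[-\int_MV(f)\,\omega\Big]\Big|\le\max_K\big|e^{-\Omega V}\big| .\tag{2.2}
$$

The $\nu$-integral of this exponential is therefore holomorphic and locally bounded in $f$, even in the supremum norm. By Cauchy's formula it may be differentiated under the integral sign.

## 3 Correlation Functions

This section uses only (A) and (I). Expand $Z(f)=\sum_nS_n(f)$ about $f=0$, with $S_n$ homogeneous of degree $n$. By the kernel theorem, $S_n$ is given by a symmetric invariant distribution on $M^n$. Up to the factor $i^n/n!$, it is the unnormalized $n$-point function of $\mathcal F$, contact terms included. Cauchy's estimate gives

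$$
|S_n(f)|\le C\qquad\text{for }\|f\|_{C^k}<r.\tag{3.1}
$$

For non-zero multi-indices $\alpha\in\mathbb N^J$, define the moments

$$m_\alpha(f)=\int_Mf^\alpha\,\omega ,$$

and give $m_\alpha$ the weight $|\alpha|$.

### 3.1 Contact Terms

**Lemma 1.** *Let $B\subset\mathbb R^D$ be a ball with $\omega=d^Dx$. Let $L$ be a symmetric $n$-linear functional of sources compactly supported in $B$, given by a distribution supported on the diagonal. Suppose it is invariant under the flows of compactly supported divergence-free vector fields. Then $L(f,\dots,f)$ is a linear combination of the $m_\alpha(f)$ with $|\alpha|=n$.*

*Proof.* A divergence-free field on $B$ has a $(D-2)$-form potential. By cutting off the potential, we can make the field compactly supported without changing it on a given compact set. Hence $L$ is annihilated by all divergence-free fields on $B$.

In particular $L$ is translation invariant. In the variables $x_1$ and $x_i-x_1$, it is constant in the first and supported at the origin in the others. Therefore

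$$L(g,f,\dots,f)=\int g\cdot P[f]\,d^Dx,$$

where $P[f]$ is a polynomial in finitely many derivatives of $f$, with constant coefficients.

Invariance says that $P$ commutes with local volume-preserving flows, including time-dependent ones. Every germ $\varphi$ of a volume-preserving diffeomorphism fixing $0$ is the end point of such a flow. Indeed, $\varphi(tx)/t$ joins it to its linear part, and $SL(D,\mathbb R)$ is connected. Thus $P[f](0)$ is unchanged by volume-preserving changes of coordinates.

Suppose that $df(0)$ has rank $J$. Complete the components of $f-f(0)$ to a positively oriented chart, and replace the last coordinate by the integral of the volume density along it. Since $J<D$, this gives volume-preserving coordinates in which

$$f=f(0)+(x^1,\dots,x^J).$$

Now multiply $x^1,\dots,x^J$ by $t$ and $x^D$ by $t^{-J}$, and let $t\to0$. This shows that $P[f](0)$ equals its value on the constant source $f(0)$. Jets of rank $J$ are dense, so $P[f]$ contains no derivatives. ∎

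### 3.2 General Form

We remove the diagonals one at a time, in the manner familiar from Gelfand–Fuks cohomology.

**Proposition 2.** *$S_n$ is a polynomial of weight $n$ in the $m_\alpha$.*

*Proof.* For a partition $\pi$ of $\{1,\dots,n\}$ into $q$ blocks, let $\Delta_\pi\subset M^n$ consist of the points whose coordinates coincide exactly according to $\pi$. This is the space of $q$ distinct ordered points of $M$, which is connected because $D\ge2$. Let $Y_q$ be the closed set of points with at most $q$ distinct coordinates.

Suppose that a symmetric invariant distribution $S$ is supported in $Y_q$. Around a point of $\Delta_\pi$, choose disjoint volume-preserving coordinate balls, one for each block. On the corresponding product neighbourhood, $S$ is supported in $\Delta_\pi$.

Fix the test functions in all blocks but one. Lemma 1 applies to the remaining block, because a flow supported in its ball does not move the other test functions. Doing this for each block shows that $S=b_\pi\delta_\pi$ near the point. Here $\delta_\pi$ is the product of the delta functions which identify the points within each block, and $b_\pi$ is a constant tensor in the indices $a$.

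Since $\Delta_\pi$ is connected, $b_\pi$ is the same along all of it. The difference $S-\sum_\pi b_\pi\delta_\pi$, summed over partitions with $q$ blocks, is symmetric, invariant and supported in $Y_{q-1}$. We start at $q=n$ and descend to $Y_0=\emptyset$. Each term $b_\pi\delta_\pi$, evaluated on $(f,\dots,f)$, is a combination of products of moments of total weight $n$. ∎

The moments are algebraically independent, even for real sources supported in a given non-empty open set. To see this, choose such an $f$ whose range contains an open subset of $\mathbb R^J$. A relation $\sum c_\alpha\,dm_\alpha=0$ at $f$ would make the gradient of $\sum c_\alpha u^\alpha$ vanish on that subset, and so all $c_\alpha=0$. Any finite list of moments therefore fills an open set.

Introduce variables $v_\alpha$ of weight $|\alpha|$, and define polynomials $e_n(f)$ in them by

$$
\exp\Big[-\sum_\alpha t^{|\alpha|}v_\alpha m_\alpha(f)\Big]=\sum_nt^ne_n(f).\tag{3.2}
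$$

By algebraic independence, the $e_n(f)$ span all polynomials of weight $n$, even when $f$ is restricted as above. Proposition 2 then says that there is a unique linear functional $\ell$ on $\mathbb C[v]$ with

$$
S_n(f)=\ell\big(e_n(f)\big)\qquad\text{for all }n\text{ and }f.\tag{3.3}
$$

This is a polynomial identity, so it holds for complex $f$ as well.

### 3.3 Growth

The bound (3.1) involves derivatives of $f$, while the moments do not. To pass from one to the other, we construct sources of bounded $C^k$ norm which have just one non-zero moment.

**Lemma 3.** *There is an $s>0$, depending only on $M,\omega,J,k$ and $r$, such that for all $\alpha$ and $n$,*

$$
|\ell(v_\alpha^{\,n})|\le C\,n!\,s^{-n|\alpha|}.\tag{3.4}
$$

*Proof.* Since $J<D$, a ball in $M$ contains a torus $T^J$ with trivial normal bundle. Adjusting one normal coordinate as before, we obtain a region $T^J\times B^{D-J}$ on which $\omega=d^J\phi\,d^{D-J}y$. Fix a bump function $0\le b(y)\le1$ which equals $1$ on an open set.

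Given $\alpha$, choose an index $a$ with $\alpha_a\ge1$, and put $\kappa=\pm\frac12|\alpha|^{-k}$. Define new angles $\psi(\phi)$ by

$$
\phi_a=\psi_a+\frac{\kappa}{\alpha_a}\sin(\alpha\cdot\psi),\qquad\phi_{a'}=\psi_{a'}\quad(a'\ne a).
$$

This is a diffeomorphism of the torus, with Jacobian $1+\kappa\cos(\alpha\cdot\psi)\ge\frac12$. Its derivatives up to order $k$ are bounded independently of $\alpha$. The same is therefore true of its inverse.

Consider the complex source with components $f_j=\eta\,b(y)\,e^{i\psi_j(\phi)}$. We can fix $\eta>0$ so that $\|f\|_{C^k}<r$ for every $\alpha$. Its moments are

$$
m_\gamma(f)=\eta^{|\gamma|}\int b^{|\gamma|}dy\int e^{i\gamma\cdot\psi}\big(1+\kappa\cos(\alpha\cdot\psi)\big)\,d^J\psi
=\tfrac12(2\pi)^J\kappa\,\eta^{|\alpha|}\Big(\int b^{|\alpha|}dy\Big)\,\delta_{\gamma\alpha}.\tag{3.5}
$$

The integrals of the powers of $b$ have a positive lower bound. Hence $|m_\alpha(f)|\ge s^{|\alpha|}$ for some $s>0$ independent of $\alpha$. By (3.3) and (3.5),

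$$S_{n|\alpha|}(f)=\frac{(-m_\alpha(f))^n}{n!}\,\ell(v_\alpha^{\,n}),$$

and (3.1) gives the bound. ∎

## 4 Partition Functions

We need two standard facts about moments.

The first is Nussbaum's theorem [17]. Let $\ell$ be a functional on polynomials in finitely many real variables which is *positive*, meaning $\ell(p\bar p)\ge0$. If $\sum_n\ell(v^{2n})^{-1/2n}=\infty$ for each variable $v$, then $\ell$ is integration against a unique positive measure. Kolmogorov's extension theorem carries this over to countably many variables.

The second concerns a finite complex measure $\nu$ for which each coordinate $v$ satisfies $\int e^{t|v|}d|\nu|<\infty$ for some $t>0$. We then say that $\nu$ has *exponential moments*. Such a measure is determined by its moments, and polynomials are dense in $L^2(|\nu|)$. Both statements hold because the relevant finite-dimensional Fourier transforms are holomorphic in a strip.

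### 4.1 One Manifold

**Theorem 4.** *Let $M$ have an involution as in* (R)*, and let $1\le J<D$. A functional $Z$ satisfies* (A)*,* (I) *and* (R) *if and only if*

$$
Z(f)=\int d\nu(V)\,\exp\Big[-\int_MV(f)\,\omega\Big]\tag{4.1}
$$

*for a positive measure $\nu$ on branches with $V(0)=0$ which is admissible at volume $\Omega$. The measure is unique.*

*Proof.* Suppose that (4.1) holds. Then (A) follows from (2.2), and (I) is evident. Because $V$ is real and $V(0)=0$, the exponential at $f_i+f_j\circ R$ is the product of its real values at $f_i$ and $f_j$. This gives (R). We prove the converse in four steps.

*Step 1: positivity.* For $f,f'$ supported in $M_+$, the moments of $tf+t'f'\circ R$ are the sums of those of $tf$ and $t'f'$. The coefficient of $t^nt'^{\,n'}$ in $Z(tf+t'f'\circ R)$ is therefore $\ell\big(e_n(f)e_{n'}(f')\big)$.

Taylor coefficients are limits of finite differences. By (R), these coefficients form a positive semidefinite kernel in the pairs $(n,f)$. The $e_n(f)$ span $\mathbb C[v]$, so $\ell$ is positive.

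*Step 2: small sources.* By (3.4), Nussbaum's theorem applies and gives a unique measure $\nu$ representing $\ell$. Expanding a hyperbolic cosine and using (3.4) again,

$$\int e^{s^{|\alpha|}|v_\alpha|/2}\,d\nu\le2C\sum_{n\ge0}4^{-n}\le3C .$$

The weights $w_\alpha=(2J)^{-|\alpha|}$ have sum at most $1$. Choose $\varepsilon>0$ such that $\Omega\varepsilon^{|\alpha|}\le\frac12w_\alpha s^{|\alpha|}$ for all $\alpha$. Convexity of the exponential then yields

$$
\int e^{\Omega\|V\|_\varepsilon}\,d\nu\le3C,\qquad\|V\|_\varepsilon\equiv\sum_\alpha|v_\alpha|\,\varepsilon^{|\alpha|}.\tag{4.2}
$$

In particular, $V(u)=\sum v_\alpha u^\alpha$ converges almost surely on the polydisc of radius $\varepsilon$.

If all components of $f$ are smaller than $\varepsilon$, then $\sum_n|e_n(f)|\le e^{\Omega\|V\|_\varepsilon}$. We may thus sum (3.3) under the integral, and the right side of (4.1) equals $\sum_nS_n(f)$. For real $f$, both this sum and $Z$ are analytic along the segment $tf$, $0\le t\le1$, and they agree for small $t$. Hence (4.1) holds for these sources.

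*Step 3: large sources.* Fix a cube $Q\subset\mathbb R^J$ centred at the origin. For each constant $c\in Q$, the functional $f\mapsto Z(c+f)$ obeys (A) and (I), and so has its own $\ell_c$. By compactness, $k,r,C$ and $\varepsilon$ can be chosen independently of $c\in Q$. Call $c$ *good* if $\ell_c$ is positive. Step 2 then gives a measure $\nu_c$ which obeys (4.2) and represents $Z(c+f)$ for small $f$.

Let $c$ be good, and let $c+d\in Q$ with all $|d_a|\le\varepsilon/2$. Let $\nu'$ be the image of $e^{-\Omega V(d)}\nu_c$ under

$$V\longmapsto V'=V(d+\cdot)-V(d).$$

Since $|V(d)|+\|V'\|_{\varepsilon/2}\le\|V\|_\varepsilon$, the representation of $Z(c+d+f)$ may be expanded term by term in $f$. The result is $\ell_{c+d}(e_n(f))=\int e_n(f)\,d\nu'$. Thus $\nu'$ represents $\ell_{c+d}$. It follows that $c+d$ is good and, by uniqueness, that $\nu_{c+d}=\nu'$.

Take a grid in $Q$ through the origin, with spacing at most $\varepsilon/2$. The origin is good, and the weights $e^{-\Omega V(d)}$ do not change null sets. Induction along a grid path from $0$ to $c$ gives three statements:

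- $\nu$-almost every $V$ continues analytically along the path;
- its series at $c$ converges on the polydisc of radius $\varepsilon$;
- $\nu_c$ is the image of $e^{-\Omega V(c)}\nu$ under $V\mapsto V(c+\cdot)-V(c)$.

There are countably many paths, and each elementary square of the grid lies inside one polydisc. The continuation is therefore almost surely independent of the path.

Now let $Q$ increase to $\mathbb R^J$ through a sequence. Almost every $V$ becomes a branch, and it extends holomorphically to the union $U$ of all the polydiscs. The extension is single-valued because two overlapping polydiscs meet in a convex set containing an open piece of $\mathbb R^J$. For the polydisc $U_c$ about $c$,

$$\int\sup_{U_c}\big|e^{-\Omega V}\big|\,d\nu\le\int e^{\Omega\|V\|_\varepsilon}\,d\nu_c\le3C .$$

A compact subset of $U$ is covered by finitely many polydiscs, so $\nu$ is admissible. For any real $f$, both sides of (4.1) are now analytic along $tf$, $0\le t\le1$. They agree for small $t$, and hence at $t=1$.

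*Step 4: uniqueness.* Let $\nu$ be any admissible measure satisfying (4.1). Use the sources of (3.5), with $\eta$ small and with both signs of $\kappa$. For them $\int V(f)\,\omega=\pm|m_\alpha(f)|\,v_\alpha$, so (2.1) and (2.2) show that $\nu$ has exponential moments. Differentiating (4.1) at $f=0$ shows that its moments are given by $\ell$. They determine $\nu$. ∎

### 4.2 All Manifolds

To reach $T_{ab}$ we must vary the volume, and we also wish to include manifolds without a reflection. Suppose, then, that $Z(M,\omega;f)$ is given for every closed, connected, oriented $D$-manifold and every volume form.

A *cap* is a compact, connected, oriented $D$-manifold $N$ whose boundary is identified with $S^{D-1}$. Its volume form is taken to be the standard product form on a collar. Two caps glue to a closed manifold $N\cup\bar N'$, where the bar reverses the orientation. We keep (A) for each $(M,\omega)$ and assume the following.

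**(I′)** $Z$ is invariant under orientation-preserving diffeomorphisms acting on both $\omega$ and $f$. Moreover, $Z(M,t\omega;0)$ is continuous in $t>0$.

**(R′)** For finitely many caps $N_i$, with real sources $f_i$ compactly supported in their interiors, the matrix $Z(N_i\cup\bar N_j;f_i+f_j)$ is positive semidefinite.

**Theorem 5.** *Let $1\le J<D$. A family $Z$ satisfies* (A)*,* (I′) *and* (R′) *if and only if it has the form* (1.1)*, where:*

1. *$\rho$ is a positive measure on branches, with no condition on $V(0)$;*
2. *the measurable function $z_M$ depends only on the oriented diffeomorphism type of $M$, and $z_{S^D}=1$;*
3. *$|z_M|\rho$ is admissible at every volume;*
4. *for any finite family of caps, the matrix $z_{N_i\cup\bar N_j}(V)$ is positive semidefinite almost everywhere.*

*The measure $\rho$ is unique, and so are the $z_M$ up to null sets.*

*Proof.* Sufficiency is checked as in Theorem 4. The exponential factorizes over the two caps, property 4 gives (R′), and dominated convergence gives continuity in the volume.

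For necessity, recall Moser's theorem [18]: two positive volume forms on $M$ with the same total volume are related by an orientation-preserving diffeomorphism. The functional of (3.3) is therefore some $\ell_{M,\Omega}$, depending only on $M$ and $\Omega$.

Fix finitely many topological caps $N_i$, one of them a ball, and write $M_{ij}=N_i\cup\bar N_j$. Each cap can be given any volume $\sigma>0$. The argument of Step 1 shows that

$$
\sum_{i,\sigma}\sum_{j,\sigma'}\ell_{M_{ij},\,\sigma+\sigma'}\big(p_{i\sigma}\,\bar p_{j\sigma'}\big)\ge0\tag{4.3}
$$

for all finite collections of polynomials $p_{i\sigma}$.

Theorem 4 applies to each double $M_{ii}$ and gives a measure $\nu_{ii,\Omega}$. From (4.3) with $\sigma=\sigma'=\Omega/2$,

$$|\ell_{M_{ij},\Omega}(p)|^2\le\ell_{M_{jj},\Omega}(1)\int|p|^2\,d\nu_{ii,\Omega}.$$

By the Riesz theorem, $\ell_{M_{ij},\Omega}$ is represented by a complex measure $\nu_{ij,\Omega}=h\,\nu_{ii,\Omega}$ with $h\in L^2(\nu_{ii,\Omega})$. This measure has exponential moments, by the Cauchy–Schwarz inequality. It therefore depends only on $M_{ij}$ and $\Omega$.

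Polynomials are dense in $L^2$ of any finite sum of the $|\nu_{ij,\Omega}|$. In (4.3) we may thus replace them by multiples of the indicator function of a Borel set $E$. For each complex vector $a$, the function

$$\chi_E(\Omega)=\sum_{ij}a_i\bar a_j\,\nu_{ij,\Omega}(E)$$

then has a positive semidefinite kernel $\chi_E(\sigma+\sigma')$. In particular it is non-negative and midpoint convex. It is bounded above by $\sum a_i\bar a_jZ(M_{ij};0)$, which is continuous in $\Omega$. Hence $\chi_E$ is continuous.

Widder's theorem [19] states that a continuous function on $(0,\infty)$ with this kernel property is the two-sided Laplace transform of a unique positive measure:

$$\chi_E(\Omega)=\int_{\mathbb R}e^{-\Omega\lambda}\,d\tau_E(\lambda).$$

By uniqueness, $\tau_E$ is countably additive in $E$. Thus $e^{-\lambda}\tau_E(d\lambda)$ is a finite positive measure in each argument separately. On a product of Polish spaces, such a bimeasure extends uniquely to a measure [13, Chapter 2]. Removing the factor $e^{-\lambda}$, we obtain a positive measure $\rho^a$ on pairs $(\lambda,v)$. We identify each pair with $V(u)=\lambda+\sum v_\alpha u^\alpha$.

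Uniqueness of Laplace transforms also shows that $\rho^a=\sum a_i\bar a_j\rho_{ij}$, where $\rho_{ij}$ depends only on $M_{ij}$. All these measures are finite after multiplication by $e^{-\Omega\lambda}$, and the $v$-marginal of $e^{-\Omega\lambda}\rho_{ij}$ is $\nu_{ij,\Omega}$.

Set $\rho=\rho_{S^D}$. Every $M$ is obtained by gluing a ball to a cap, and the matrix of measures belonging to those two caps is positive semidefinite. Hence $\rho_M$ vanishes on the null sets of $\rho$, and we can write $\rho_M=z_M\rho$. Positivity of every $\rho^a$ gives property 4. As a special case,

$$2|z_M|\le1+z_{M\#\bar M}.$$

The measures $\rho$ and $z_{M\#\bar M}\,\rho$ are admissible at every volume, by Theorem 4. This proves property 3.

The two sides of (1.1) now have the same Taylor series at $f=0$ and are analytic along rays, so they are equal. Finally, Step 4 determines the $v$-marginal of $e^{-\Omega\lambda}z_M\rho$ for every $\Omega$. Inverting the Laplace transform determines $z_M\rho$. ∎

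## 5 Observables

Throughout this section $Z$ is as in Theorem 5 and is not identically zero. We write $\vartheta=\Theta/2\pi$ for a constant background source.

### 5.1 Wilson Areas

Take regions $X_1,\dots,X_N\subset M$ with charges $\theta_i\in\mathbb R^J$. The product of their Wilson area operators corresponds to the source $\vartheta+\sum\theta_i1_{X_i}$. Approximate this almost everywhere by uniformly bounded smooth sources. By (2.2) and dominated convergence, the limit exists and does not depend on the approximation. It is

$$
\Big\langle\prod_iW_i(\theta_i)\Big\rangle=\frac1{Z(M;\vartheta)}\int d\rho\;z_M\exp\Big[-\sum_{I\subset\{1,\dots,N\}}\Omega(X_I)\,V\Big(\vartheta+\sum_{i\in I}\theta_i\Big)\Big],\tag{5.1}
$$

provided $Z(M;\vartheta)\neq0$. Here $X_I$ consists of the points which lie in $X_i$ exactly when $i\in I$.

By inclusion and exclusion, the $\Omega(X_I)$ are fixed by $\Omega$ and the volumes of the intersections of the $X_i$. These volumes are thus the only data about the regions which any of the theories can detect. Their Euler numbers, knotting and linking all drop out.

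### 5.2 The Energy-Momentum Tensor

We use the convention $\langle T_{ab}\rangle=-(2/\sqrt g)\,\delta\log Z/\delta g^{ab}$. Denote by $\langle\cdot\rangle_V$ the average with normalized weight proportional to $z_Me^{-\Omega V(\vartheta)}d\rho$. Differentiating (1.1) gives

$$
\langle T_{ab}\rangle=-\Lambda_M(\Omega,\vartheta)\,g_{ab},\qquad\Lambda_M=-\partial_\Omega\log Z=\langle V(\vartheta)\rangle_V,\tag{5.2}
$$

and, at distinct points,

$$
\langle{}^*\mathcal F_{a_1}(x_1)\cdots{}^*\mathcal F_{a_n}(x_n)\rangle=i^n\,\langle\partial_{a_1}V(\vartheta)\cdots\partial_{a_n}V(\vartheta)\rangle_V.\tag{5.3}
$$

Thus $\nabla V(\vartheta)$ is the quantum counterpart of the classical integration constant.

On the sphere, and on any $M\#\bar M$ where $Z\neq0$, the weight is a probability measure. There,

$$
\partial_\Omega\Lambda=-\operatorname{Var}V(\vartheta)\le0,\qquad\langle{}^*\mathcal F_a(x)\,{}^*\mathcal F_a(y)\rangle_{\rm conn}=-\operatorname{Var}\partial_aV(\vartheta)\quad(x\ne y).\tag{5.4}
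$$

**Corollary 6.**

1. *At fixed $\vartheta$, the functions which occur as $\Lambda_{S^D}$ are exactly $-\partial_\Omega\log\int e^{-\Omega\lambda}d\tau(\lambda)$, where $\tau$ is a non-zero positive measure whose transform is finite for all $\Omega>0$.*
2. *If $\partial_\Omega\Lambda_{S^D}(\Omega,\vartheta)$ vanishes at one volume, then at that $\vartheta$ the vacuum value of $T_{ab}$ is a true cosmological constant. It is the same for all volumes and all manifolds with $Z\ne0$.*
3. *Either $\rho$ consists of a single branch, or $\partial_\Omega\Lambda_{S^D}<0$ for all $\Omega$ and almost every $\vartheta$. In the first case all connected correlators of $\mathcal F$ at two or more distinct points vanish.*

*Proof.* For part 1, let $\tau$ be the image of $\rho$ under $V\mapsto V(\vartheta)$. Conversely, any $\tau$ is realized by the constant branches $V=\lambda$ with $z_M=1$.

For part 2, (5.4) shows that $V(\vartheta)$ equals one number $\lambda$ for $\rho$-almost every $V$. Then $Z(M;\vartheta)\propto e^{-\Omega\lambda}$ on every $M$.

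For part 3, consider the closed set of $\vartheta$ at which $V(\vartheta)$ is almost surely constant. Almost all branches agree on a countable dense subset of it, and hence on the whole set. If the set has positive Lebesgue measure, real-analyticity makes them identical. The last assertion follows from (5.3). ∎

A non-zero connected correlation of $\mathcal F$ at separated points, at one value of $\Omega$ and $\Theta$, therefore makes the vacuum energy density on the sphere depend on the volume for almost every $\Theta$. The conclusion of [1] owes nothing to the quadratic form of the action.

The single-branch theories need not be trivial. For $J=1$, the branch $V(u)=\lambda+\zeta(1-\cos2\pi u)$ with $\zeta>0$ describes a Poisson gas of point fluxes $\pm2\pi$. Its total flux is quantized and fluctuates, yet $\langle T_{ab}\rangle$ is exactly a cosmological constant.

### 5.3 The Quadratic Actions

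The theories of [1] correspond to $J=1$ and the branches

$$V_\eta(u)=\tfrac14\mu(\eta+u)^2 .$$

We may take $z_M=1$, since a topological factor cancels from expectation values.

Counting measure on $\eta\in\mathbb Z$ gives, after Poisson summation,

$$Z(M;\vartheta)=\sqrt{\frac{4\pi}{\mu\Omega}}\;\sum_{k\in\mathbb Z}e^{-4\pi^2k^2/\mu\Omega+ik\Theta}.$$

This is the theta function found there for the second order action in two dimensions.

Lebesgue measure on $\eta\in\mathbb R$ gives the first order theory. We get $\Lambda=1/(2\Omega)$, which is the $1/\Omega$ law of [1] up to the sign and normalization of $T_{ab}$. Equation (5.1) becomes

$$
\Big\langle\prod_iW_i\Big\rangle=\exp\Big[-\frac\mu4\sum_{i,j}\theta_i\theta_j\Big(\Omega(X_i\cap X_j)-\frac{\Omega(X_i)\,\Omega(X_j)}{\Omega}\Big)\Big].
$$

The terms with $i\ne j$ are printed with the opposite sign in [1]. The case $X_1=X_2$, where the charges must add, confirms the sign given here.

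## 6 Two Counterexamples

We first show that the bound $J<D$ is sharp. For $J\ge D$, set

$$Z(f)=\exp\Big[-\int_M\Big(\frac{df_1\wedge\dots\wedge df_D}{\omega}\Big)^2\omega\Big].$$

This functional is analytic and invariant. It is also real and factorizes across a reflection, so it is reflection positive.

It equals $1$ on every source $\sum c_ib_i(x)$ built from constant vectors $c_i$ and bump functions $b_i$ with disjoint supports. Any smooth source is a bounded, almost everywhere limit of these. A representation (4.1) would then force $Z\equiv1$, which is false.

Next we show that continuity cannot replace (A). For $J=1$, let

$$G(f)=\int_0^\infty dt\sum_{X}\Omega(X)^2,$$

where $X$ runs over the connected components of $\{f>t\}$. The sum is at most $\Omega^2$ and increases with the set. Hence $|G(f)-G(f')|\le\Omega^2\sup|f-f'|$. Moreover, $G$ is invariant and is additive across a reflection. So $e^{-G}$ is continuous and obeys (I) and (R).

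Now take a non-negative bump with connected superlevel sets, and replace it by two disjoint copies of half the volume. The distribution of the values of $f$ is unchanged, while $G$ is halved. No superposition of the weights $\exp[-\int V(f)]$ can behave in this way.

## 7 Summary

For fewer than $D$ fields of degree $D-1$, analyticity, volume-preserving invariance and reflection positivity fix the form of the generating functional. It is a unique superposition of real-analytic branches of the vacuum energy. On a manifold with a reflection, one volume suffices for this conclusion. When all manifolds are considered, the sphere fixes the measure on branches, and the topology enters only through the weights $z_M$.

The Wilson areas and the energy-momentum tensor are given by (5.1) and (5.2). The vacuum value of $T_{ab}$ is a cosmological constant for all $\Theta$ exactly when there is a single branch. In that case the integration constant does not fluctuate.

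We have not imposed cutting and gluing along general hypersurfaces. This is why continuous measures $\rho$, such as that of the first order action, are allowed. Such axioms [11, 12] would restrict $\rho$ and $z_M$ further. The classification for $J\ge D$, where derivative terms appear, is left open.
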